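\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\vec}[1]{\bm{#1}}
\numberwithin{equation}{section}

\title[A short proof of gradient estimates]{A short proof of gradient
estimates for mean curvature flow with transport and Neumann boundary
conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the gradient estimate of Mizuno and Takasao for
graphs over a convex domain which meet the boundary at a right angle and
move by mean curvature plus a transport term in $L^q_tL^p_x$,
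$\frac np+\frac2q<1$. We follow one integral in time, a regularization of
$\int(k-\sqrt{1+|du|^2})^{-N}dx$, and bound it by an ordinary
differential inequality. Neither backward heat kernels nor De
Giorgi--Moser iteration is needed, and the only result quoted is the
Gagliardo--Nirenberg inequality. Curves with $1<p<2$ are treated by a
separate elementary argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded convex domain with smooth boundary
and outer unit normal $\nu$. This note concerns the problem
\begin{equation}
 \label{eq:flow}
 \left\{
 \begin{aligned}
  \frac{\partial_tu}{\sqrt{1+|du|^2}}
  &=\Div\left(\frac{du}{\sqrt{1+|du|^2}}\right)
  +\vec{f}(x,u,t)\cdot\vec{n}&\quad&\text{in }\Omega\times(0,T_0),\\
  du\cdot\nu&=0&&\text{on }\partial\Omega\times(0,T_0),\\
  u(\cdot,0)&=u_0&&\text{in }\Omega.
 \end{aligned}
 \right.
\end{equation}
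Here $du$ is the spatial gradient, $\vec f$ is a given $\R^{n+1}$-valued
field, and $\vec n=(-du,1)/\sqrt{1+|du|^2}$. The graph $\Gamma_t$ of
$u(\cdot,t)$ thus moves by its mean curvature, is carried along by
$\vec f$, and stays orthogonal to $\partial\Omega\times\R$. In the
two-phase model of Liu--Sato--Tonegawa~\cite{LST}, $\vec f$ is the
velocity of a fluid, so one wants to bound $v=\sqrt{1+|du|^2}$ using
only integrability of $\vec f$.

For $\vec f\equiv0$, problem \eqref{eq:flow} was solved by
Huisken~\cite{H}. Ecker--Huisken~\cite{EH} bounded the gradient of entire
graphs by means of a weighted monotonicity formula, and Takasao~\cite{T}
adapted that method to bounded transport terms. Mizuno--Takasao~\cite{MT}
then proved a short-time gradient estimate up to the boundary when
$\vec f\in L^q_tL^p_x$ along the flow and $\frac np+\frac2q<1$. This is
the condition in the regularity theory of Kasai--Tonegawa~\cite{KT}. The
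proof in \cite{MT}, the only one we know, rests on a boundary monotonicity
formula with truncated and reflected backward heat kernels
(cf.~\cite{Bu,MTo}). The errors due to the reflection, the cut-off and the
transport are estimated in turn, and interior and boundary points are
treated separately.

Another route to gradient bounds with integrable data is the integral
Bernstein method of DiBenedetto--Friedman~\cite{DF} and Lions~\cite{L}.
Cianchi--Maz'ya~\cite{CM} used integral identities of this kind for
elliptic equations in convex domains. Closest to our setting,
Goffi--Leonori~\cite{GL} treated the Neumann problem for parabolic
equations of $p$-Laplace type in convex domains, and passed from integral
to pointwise bounds by Stampacchia's method.

Our energy inequality belongs to this second tradition, but we use it
without any iteration over levels or exponents. To keep $v$ below a
number $k$, we bound a regularization of
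\begin{equation}
 \label{eq:idea}
 \int_\Omega(k-v)^{-N}\,dx .
\end{equation}
The point is that $\phi=(k-v)^{-N/2}$ obeys the energy inequality of a
heat equation with source $|\vec f|^2\phi^{1+4/N}$, and this source is
subcritical when $N$ is large. The boundary contributes a single term,
which has a good sign. Excluding a value by bounding a regularized
singular integral is an idea we borrow from the work of
Bernis--Friedman~\cite{BF} on thin films.

Section~\ref{sec:2} fixes the notation and states the theorem.
Section~\ref{sec:3} contains the energy inequality, and
Section~\ref{sec:4} deduces the theorem from it when $p\geq2$. These two
sections replace the whole argument of \cite{MT}. That argument also
requires $p\ge2$, as it applies H\"older's inequality to $|\vec f|^2$ with
exponent $p/2$. The statement, however, also allows $n=1$ and $1<p<2$,
and we prove this case in Section~\ref{sec:5}. Section~\ref{sec:6} is a
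comment on the class of solutions.

\section{Preliminaries and main result}
\label{sec:2}

\subsection{Notation}
We write $Q_s=\Omega\times(0,s)$, denote the spatial $L^m$ norm by
$\|\cdot\|_m$, and sum over repeated indices. A \emph{classical solution}
with initial data $u_0\in W^{1,\infty}(\Omega)$ is a function
\[
 u\in C(\overline\Omega\times[0,T_0))\cap
 C^{2,1}(\overline\Omega\times(0,T_0))
\]
which satisfies \eqref{eq:flow} pointwise and has $\sup_{Q_s}|du|<\infty$
for each $s<T_0$.

\begin{remark}
 The finiteness of this supremum is also used in \cite{MT}, where
 $\sup_{Q_T}v$ is the number $M_T$. Its size does not enter the theorem,
 and $du$ need not be continuous at $t=0$. The finiteness is automatic if
 $\vec f$ is bounded on $\Gamma_t$ uniformly for small $t$; see
 Section~\ref{sec:6}.
\end{remark}

Put
\[
 v=\sqrt{1+|du|^2},\qquad a=\frac{du}{v},\qquad H=\Div a,\qquad
 g=\vec f(x,u,t)\cdot\vec n .
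\]
Then $|a|<1$, and \eqref{eq:flow} reads
\begin{equation}
 \label{eq:short}
 \partial_tu=v(H+g),\qquad a\cdot\nu|_{\partial\Omega}=0 .
\end{equation}

We shall use the Gagliardo--Nirenberg inequality \cite{N}: if
$2\le m\le\infty$ and $\theta:=n(\frac12-\frac1m)<1$, then
\begin{equation}
 \label{eq:GN}
 \|\phi\|_m\le C(m,\Omega)\,\|\phi\|_{H^1}^{\theta}\|\phi\|_2^{1-\theta}
 \qquad\text{for all }\phi\in H^1(\Omega),
\end{equation}
where $\|\phi\|_{H^1}^2=\|\phi\|_2^2+\|d\phi\|_2^2$.

\subsection{Main result}
The assumption on the transport term is that, for some
$p,q\in[1,\infty]$,
\begin{equation}
 \label{eq:hyp}
 \frac np+\frac2q<1,\qquad
 \Lambda:=\Bigl\|\,\|\vec f(\cdot,t)\|_{L^p(\Gamma_t,\mathscr H^n)}
 \Bigr\|_{L^q(0,T_0)}<\infty .
\end{equation}

\begin{theorem}[Gradient estimate]
 \label{thm:main}
 Let $\Omega$ be convex, let $u$ be a classical solution of
 \eqref{eq:flow} with $u_0\in W^{1,\infty}(\Omega)$, and assume
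 \eqref{eq:hyp}. For every $k>V_0:=\sqrt{1+\|du_0\|_\infty^2}$ there is
 $T\in(0,T_0]$, depending only on $n$, $p$, $q$, $\Omega$, $V_0$, $k$,
 $\Lambda$ and $T_0$, such that
 \[
  \sqrt{1+|du|^2}\le k\qquad\text{on }\overline\Omega\times(0,T).
 \]
\end{theorem}

The choice $k=4(1+\|du_0\|_\infty^2)$ gives \cite[Theorem 2.2]{MT}.

We call $n,p,q,\Omega,V_0,k,\Lambda$ \emph{the data}. Since the area
element of $\Gamma_t$ is $v\,dx\ge dx$, H\"older's inequality in time
gives
\begin{equation}
 \label{eq:g}
 \int_0^s\|g\|_p^r\,dt\le\Lambda^rs^{1-r/q}
 \qquad(1\le r<q,\ 0<s<T_0).
\end{equation}
The bound on $\vec f$ is used only in this form.

\section{An energy inequality for the metric}
\label{sec:3}

We begin with the step that uses the convexity of $\Omega$. It rests on a
classical identity (cf.~\cite[Section 3.1]{G}), whose proof we include.

\begin{lemma}
 \label{lem:convex}
 Let $\psi\in C^1([1,\infty))$ with $\psi\ge0$ and $\psi'\ge0$. Then, at
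 each positive time,
 \[
  \int_\Omega\Div(\psi(v)a)\,H\,dx
  \ge\int_\Omega\psi'(v)\frac{|dv|^2}{v^3}\,dx .
 \]
\end{lemma}

\begin{proof}
 If $X,Y\in C^1(\overline\Omega;\R^n)$ and $X\cdot\nu=0$ on
 $\partial\Omega$, then
 \[
  \int_\Omega(\Div X\Div Y-\partial_jX_i\,\partial_iY_j)\,dx
  =-\int_{\partial\Omega}\nu_jX_i\,\partial_iY_j\,d\mathscr H^{n-1}.
 \]
 For $Y\in C^2$ this is the divergence theorem for the field
 $X\Div Y-X_i\partial_iY$, and the general case follows by approximating
 $Y$ in $C^1$. Take $X=\psi(v)a$ and $Y=a$. Differentiating $a\cdot\nu=0$
 in the tangential direction $a$ gives
 $-\nu_ja_i\partial_ia_j=a_ja_i\partial_i\nu_j$, which is nonnegative
 because $\Omega$ is convex. Hence, with $J=(\partial_ja_i)_{i,j}$,
 \[
  \int_\Omega\Div(\psi(v)a)\,H\,dx
  \ge\int_\Omega\bigl(\psi(v)\tr(J^2)+\psi'(v)\,dv\cdot Ja\bigr)\,dx .
 \]
 Now $J=v^{-1}P\,d^2u$, where $P=I-a\otimes a\ge v^{-2}I$. Thus $J$ is
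 similar to the symmetric matrix $v^{-1}P^{1/2}\,d^2u\,P^{1/2}$, and
 $\tr(J^2)\ge0$. Finally $(d^2u)a=dv$, so
 $dv\cdot Ja=v^{-1}\,dv\cdot P\,dv\ge v^{-3}|dv|^2$.
\end{proof}

\begin{lemma}
 \label{lem:energy}
 Let $\Phi\in C^2([1,\infty))$ satisfy $\Phi''\ge0$ and
 $v\Phi'(v)\ge\Phi(v)>0$ for $v\geq1$, and put
 $E(t)=\int_\Omega\Phi(v(x,t))\,dx$ for $0\le t<T_0$. Then
 $E\in C^1(0,T_0)$ and
 \begin{equation}
  \label{eq:energy}
  E'+\frac12\int_\Omega\Bigl(\Phi''\frac{|dv|^2}{v^2}+\Phi H^2\Bigr)dx
  \le\frac12\int_\Omega\Bigl(v^4\Phi''+\frac{(v\Phi')^2}{\Phi}\Bigr)
  g^2\,dx .
 \end{equation}
 If $p\ge2$, then moreover $\liminf_{t\downarrow0}E(t)\le E(0)$.
\end{lemma}

\begin{proof}
 Let $Z=\Div(\Phi'(v)a)$, a continuous function on
 $\overline\Omega\times(0,T_0)$. The function
 $\xi\mapsto\Phi(\sqrt{1+|\xi|^2})$ is convex, and its gradient at
 $\xi=du$ is $\Phi'(v)a$. Integrating the tangent plane inequality by
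 parts, we find
 \begin{equation}
  \label{eq:tangent}
  E(t)-E(\tau)\le-\int_\Omega Z(t)\bigl(u(t)-u(\tau)\bigr)\,dx
  \qquad(t>0,\ \tau\ge0).
 \end{equation}
 For $\tau>0$, exchanging $t$ and $\tau$ gives the opposite bound with
 $Z(\tau)$ in place of $Z(t)$. Dividing by $t-\tau$, letting $\tau\to t$
 and using \eqref{eq:short}, we obtain
 \[
  E'=-\int_\Omega Z\,\partial_tu\,dx=-\int_\Omega vZ\,(H+g)\,dx .
 \]
 The function $\psi=v\Phi'-\Phi\ge0$ has $\psi'=v\Phi''\ge0$, and
 \[
  vZ=v\Phi''\,a\cdot dv+v\Phi'H=\Div(\psi a)+\Phi H .
 \]
 The last expression and Lemma~\ref{lem:convex} give
 \[
  \int_\Omega vZH\,dx
  \ge\int_\Omega\Bigl(\Phi''\frac{|dv|^2}{v^2}+\Phi H^2\Bigr)dx,
 \]
 while the middle expression and Cauchy's inequality give
 \[
  |vZg|\le\frac12\Bigl(\Phi''\frac{|dv|^2}{v^2}+\Phi H^2\Bigr)
  +\frac12\Bigl(v^4\Phi''+\frac{(v\Phi')^2}{\Phi}\Bigr)g^2 .
 \]
 This proves \eqref{eq:energy}.

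 Now let $p\ge2$ and fix $s<T_0$. In $Q_s$ the function $v$ is bounded,
 and $g\in L^2(Q_s)$ by \eqref{eq:g}. Integrating \eqref{eq:energy} in
 time shows that $H$ and $\sqrt{\Phi''}\,|dv|$ belong to $L^2(Q_s)$. Hence
 so do $Z$ and $\partial_tu$. For $t\le\delta\le s$ we have
 $\|u(t)-u_0\|_2\le\sqrt\delta\,\|\partial_tu\|_{L^2(Q_\delta)}$, so
 \eqref{eq:tangent} with $\tau=0$ yields
 \[
  \frac1\delta\int_0^\delta\bigl(E(t)-E(0)\bigr)\,dt
  \le\|Z\|_{L^2(Q_\delta)}\|\partial_tu\|_{L^2(Q_\delta)} .
 \]
 The right side tends to $0$ as $\delta\downarrow0$.
\end{proof}

\section{Gradient estimates}
\label{sec:4}

We show that, for a short time, any bound on $v$ improves to the bound
$k$.

\begin{proposition}
 \label{prop:improve}
 For each $M\ge1$ there is $T(M)>0$, depending only on $M$ and the data,
 with the following property. If $s<T_0$, $s\le T(M)$ and $v\le M$ in
 $Q_s$, then $v\le k$ in $Q_s$.
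\end{proposition}

In the proof, constants $C$ depend only on $M$ and the data. Note that
$p>n$, so the condition $p\geq2$ always holds when $n\ge2$.

\begin{proof}[Proof for $p\ge2$]
 Fix $N\ge k+2$ so large that
 \[
  \sigma:=\frac np+\frac nN<1-\frac2q .
 \]
 For $0<\varepsilon\le1$ we regularize $1/(k-v)$ by the positive root
 $w=w(v)$ of
 \begin{equation}
  \label{eq:w}
  \frac1w-\varepsilon w=k-v ,
 \end{equation}
 which is defined and smooth for all $v\geq1$. Differentiation gives
 \[
  0<w'=\frac{w^2}{1+\varepsilon w^2}\le w^2,\qquad
  0<w''=\frac{2w^3}{(1+\varepsilon w^2)^3}\le2w^3,
 \]
 and $w/w'=\sqrt{(k-v)^2+4\varepsilon}\le Nv$. Hence $\Phi=w^N$ satisfies
 the hypotheses of Lemma~\ref{lem:energy}, and
 \[
  2\bigl((w^{N/2})'\bigr)^2\le\Phi''\le N(N+1)w^{N+2},\qquad
  \frac{(\Phi')^2}{\Phi}\le N^2w^{N+2}.
 \]
 Put $\phi=w(v)^{N/2}$ and $\lambda=1+\frac2N$. Then $E=\|\phi\|_2^2$, and
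 on $(0,s)$ inequality \eqref{eq:energy} implies
 \[
  E'+M^{-2}\|\phi\|_{H^1}^2\le E+C\int_\Omega g^2\phi^{2\lambda}\,dx .
 \]
 Define $m\in(2,\infty]$ by $\frac\lambda m=\frac12-\frac1p$. Then
 $n(\frac12-\frac1m)=\sigma/\lambda<1$, so H\"older's inequality and
 \eqref{eq:GN} give
 \[
  \int_\Omega g^2\phi^{2\lambda}\,dx\le\|g\|_p^2\|\phi\|_m^{2\lambda}
  \le C\|g\|_p^2\,\|\phi\|_{H^1}^{2\sigma}E^{\lambda-\sigma}.
 \]
 We absorb the $H^1$ norm by Young's inequality and arrive at
 \begin{equation}
  \label{eq:ode}
  E'\le E+C\|g\|_p^{r}\,E^{\frac{\lambda-\sigma}{1-\sigma}},
  \qquad r:=\frac2{1-\sigma}<q .
 \end{equation}

 By \eqref{eq:w}, $w\le1/(k-v)$ when $v<k$. Therefore
 $E(0)\le B:=|\Omega|(k-V_0)^{-N}$. As long as $E\le2B$, inequality
 \eqref{eq:ode} gives $E'\le C_1(1+\|g\|_p^r)$, where $C_1$ depends only
 on $M$ and the data, and not on $\varepsilon$. Choose $T(M)>0$ with
 \[
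  C_1\bigl(T(M)+\Lambda^rT(M)^{1-r/q}\bigr)\le B/2 .
 \]
 By Lemma~\ref{lem:energy}, there are arbitrarily small $t_0>0$ with
 $E(t_0)<3B/2$. By \eqref{eq:g}, $E$ then cannot reach $2B$ in $(t_0,s)$.
 Thus $E\le2B$ on $(0,s)$.

 Where $v\ge k$, equation \eqref{eq:w} gives $w\ge\varepsilon^{-1/2}$.
 Consequently
 \[
  |\{x\in\Omega:v(x,t)\ge k\}|\le2B\varepsilon^{N/2}\qquad(0<t<s).
 \]
 Let $\varepsilon\downarrow0$. Since $v$ is continuous, $v\le k$ in $Q_s$.
\end{proof}

The case $p<2$ of the proposition is proved in Section~\ref{sec:5}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Let $T=\min\{T(k+1),T_0\}$, and let $s$ be the supremum of the times
 $s'\le T$ such that $v\le k$ in $Q_{s'}$. Proposition~\ref{prop:improve}
 with $M=\sup_{Q_{T_0/2}}v$ shows that $s>0$. Suppose $s<T$. As $v$ is
 continuous on $\overline\Omega\times(0,T_0)$, we have $v\le k+1$ in
 $Q_{s'}$ for some $s'\in(s,T)$. The proposition with $M=k+1$ gives
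 $v\le k$ in $Q_{s'}$, a contradiction. Hence $s=T$, and the bound extends
 to $\overline\Omega\times(0,T)$ by continuity.
\end{proof}

\section{Curves with transport below $L^2$}
\label{sec:5}

If $p<2$, then $n=1$, and \eqref{eq:hyp} no longer controls the right side
of \eqref{eq:energy}. The equation is now in divergence form, however, so
we can work with difference quotients. We compare the steps $h$ and $2h$,
as in the classical proof of Marchaud's inequality.

\begin{proof}[Proof of Proposition~\ref{prop:improve} for $p<2$]
 Let $\Omega=(0,\ell)$, and extend $u$ and $g$ evenly to the circle
 $S=\R/2\ell\mathbb Z$. Norms and integrals below are taken over $S$. By
 the Neumann condition, $u$ is still $C^{2,1}$ for $t>0$, and
 \[
  \partial_tu=(\arctan u_x)_x+vg .
 \]
 Let $p'=p/(p-1)$. Condition \eqref{eq:hyp} says that $2p'<q$; fix
 $r\in(2p',q)$. Put $L=\|du_0\|_\infty$ and
 \[
  z_h(x,t)=\frac{u(x+h,t)-u(x,t)}h,\qquad
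  k_h=\max\Bigl\{L,\sup_{S\times(0,s)}z_h\Bigr\}.
 \]
 For $0<h\le\ell$, let $W=(z_h-k_{2h})_+$, $\phi=W^{r/2}$ and
 $D=\|\phi_x\|_2^2$.

 Since $z_h(x)+z_h(x+h)=2z_{2h}(x)\le2k_{2h}$, for each $x$ the function
 $\phi$ vanishes at $x$ or at $x+h$. Hence
 $\phi(x)^2\le h\int_x^{x+h}\phi_x^2$. It follows that
 $\|W\|_\infty^r\le hD$ and $\|W\|_r^r\le h^2D$, and so
 \begin{equation}
  \label{eq:poincare}
  \|W^{r-1}\|_{p'}\le\|W\|_\infty^{\frac rp-1}\|W\|_r^{\frac r{p'}}
  \le h^{1+\frac1{p'}-\frac1r}D^{1-\frac1r}.
 \end{equation}
 By the mean value theorem,
 \[
  \partial_tz_h=(b\,\partial_xz_h)_x+\frac{(vg)(x+h)-(vg)(x)}h
  \qquad\text{with }M^{-2}\le b\le1 .
 \]
 We multiply by $rW^{r-1}$, integrate, and apply \eqref{eq:poincare} and
 Young's inequality:
 \[
  \frac d{dt}\|W\|_r^r
  \le-M^{-2}D+C\|g\|_p\,h^{\frac1{p'}-\frac1r}D^{1-\frac1r}
  \le Ch^{\frac r{p'}-1}\|g\|_p^r .
 \]
 The function $W$ is continuous up to $t=0$ and vanishes there. Thus
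 \eqref{eq:g} gives $\|W\|_r^r\le Ch^{r/p'-1}s^{1-r/q}$ for $0<t<s$.

 On the other hand, $W\le M$ and $|W_x|\le2M/h$. Hence
 $W\ge\frac12\|W\|_\infty$ on an arc of length $h\|W\|_\infty/(2M)$, which
 gives $h\|W\|_\infty^{r+1}\le C\|W\|_r^r$. We conclude that
 \[
  k_h\le k_{2h}+Ch^\alpha s^\beta,\qquad
  \alpha=\frac{r/p'-2}{r+1}>0,\quad\beta=\frac{1-r/q}{r+1}>0 .
 \]
 Since $z_{2\ell}=0$, we have $k_{2\ell}=L$. Summing over $h=2^{-j}\ell$,
 $j\ge0$, yields $u_x\le L+Cs^\beta$ on $S\times(0,s)$. As $u_x$ is odd,
 $|u_x|$ obeys the same bound. Therefore $v\le V_0+Cs^\beta$, and it
 suffices to choose $T(M)$ with $CT(M)^\beta\le k-V_0$.
\end{proof}

\section{Final remark}
\label{sec:6}

Like the proof in \cite{MT}, ours starts from the fact that $\sup_{Q_s}v$
is finite. This need not be assumed if $g$ is bounded near $t=0$, which is
the case for instance under the H\"older condition of the existence
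theorem \cite[Theorem 2.3]{MT}. We verify this by the standard two-point
maximum principle, which goes back to Kruzhkov; see \cite{AC}, and
\cite[Theorem 5.3]{C} for the Neumann problem.

\begin{lemma}
 Let $u\in C(\overline\Omega\times[0,T_0))\cap
 C^{2,1}(\overline\Omega\times(0,T_0))$ solve \eqref{eq:flow}, with
 $u_0\in W^{1,\infty}(\Omega)$ and $L=\|du_0\|_\infty$. If $|g|\le K$ for
 small $t>0$, then $|du|\le L+2$ for small $t>0$.
\end{lemma}

\begin{proof}
 Take $\rho>0$ with $K\rho(L+3)^3<1$, and then $s>0$ such that $|g|\le K$
 and $2|u-u_0|\le\rho$ in $Q_s$. Let $\omega(r)=(L+2)r-r^2/(2\rho)$ and
 \[
  \Psi(x,y,t)=u(x,t)-u(y,t)-\omega(|x-y|)
 \]
 for $x,y\in\overline\Omega$, $|x-y|\le\rho$, $0\le t\le s$. It is enough
 to show that $\Psi\le0$. This holds where $t=0$, $x=y$ or $|x-y|=\rho$.

 Suppose $\max\Psi>0$. Fix $x_0\in\Omega$ and subtract
 $\eta(|x-x_0|^2+|y-x_0|^2)$ from $\Psi$, with $\eta>0$ small. By
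 convexity and the Neumann condition, the outer normal derivatives in $x$
 and in $y$ become negative, so the maximum is attained with
 $x,y\in\Omega$. Letting $\eta\downarrow0$, we find a point at which
 $\Psi>0$, $\partial_t\Psi\ge0$, the spatial gradient of $\Psi$ vanishes,
 and its spatial Hessian is nonpositive. With $e=(x-y)/|x-y|$, we have
 there
 \[
  du(x)=du(y)=\omega'e,\qquad u_{ee}(x)-u_{ee}(y)\le-2/\rho,\qquad
  d^2u(x)\le d^2u(y).
 \]
 At both points $vH$ is $v^{-2}u_{ee}$ plus the trace of $d^2u$ on
 $e^\perp$, with the same value $v\le L+3$. Hence
 $0\le\partial_t\Psi\le-2/(\rho v^2)+2Kv<0$, a contradiction.
\end{proof}

For such solutions Theorem~\ref{thm:main} therefore applies, with a time
$T$ that does not depend on $K$. We make no claim about solutions for
which $du$ and $g$ are both unbounded as $t\downarrow0$; these lie outside
the argument of \cite{MT} as well.

\end{document}
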